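# The exact rate of convergence of the principal martingale of a supercritical superprocess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_t\to W$ be the principal martingale of a supercritical superprocess satisfying the standing assumptions of Liu, Ren and Song. For every rate $\varepsilon(t)\downarrow0$ with $e^{\lambda t/2}\varepsilon(t)$ nondecreasing, we compute $\limsup|W-W_t|/\varepsilon(t)$. On $\{W>0\}$ it is infinite if an explicit integral diverges. Otherwise it equals $\max\{d_+W,\kappa\sqrt W\}$ with explicit constants. No further moment or comparability condition on the branching mechanism is needed. We also find the exact order of $\|W-W_t\|_p$ for $1<p\le2$.

## 1. Introduction

### 1.1 Setting

Let $(\xi,\Pi_x)$ be a Hunt process on a locally compact separable metric space $E$. Functions on $E$ vanish at the cemetery. Let
$$\psi(x,z)=-\beta(x)z+\tfrac12\alpha(x)z^2+\int_0^\infty(e^{-zr}-1+zr)\,\pi(x,dr),$$
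where $\beta$, $\alpha\ge0$ and $\int(r\wedge r^2)\pi(\cdot,dr)$ are bounded Borel functions. Let $X$ be the $(\xi,\psi)$-superprocess started from a finite measure $\mu\ne0$. Its mean semigroup is $T_tf(x)=\Pi_x[e^{\int_0^t\beta(\xi_s)ds}f(\xi_t)]$. We assume throughout the following, which are implied by the standing assumptions of [LRS].

**(A1)** There are $\lambda>0$, a bounded Borel function $\phi>0$ and a probability measure $\nu$ with $T_t\phi=e^{\lambda t}\phi$, $\nu T_t=e^{\lambda t}\nu$ and $\nu(\phi)=1$.

**(A2)** There are $c_t\to0$ such that $|e^{-\lambda t}T_tf-\nu(f)\phi|\le c_t\,\nu(f)\phi$ for all large $t$ and all $\nu$-integrable $f\ge0$.

Let $\pi^\phi(x,\cdot)$ be the image of $\pi(x,\cdot)$ under $r\mapsto r\phi(x)$. Put
$$\sigma^2=\nu(\alpha\phi^2),\quad \rho=\int\nu(dx)\,\pi^\phi(x,\cdot),\quad \mathfrak m_p=\int_1^\infty r^p\rho(dr),\quad \mathfrak l_\gamma=\int_1^\infty r(\log r)^\gamma\rho(dr).$$
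We exclude the trivial case $\sigma^2=0$, $\rho=0$.

**(A3)** $\mathfrak l_1<\infty$.

The càdlàg martingale $W_t=e^{-\lambda t}X_t(\phi)$ then converges a.s. and in $L^1$ to a limit $W$ [LRS, Proposition 1.1]. In particular $\mathbb P(W>0)>0$. For $R\ge1$ write
$$\bar\rho(R)=\rho((R,\infty)),\qquad K(R)=\int_{(R,\infty)}r\,\rho(dr),\qquad H(R)=\sigma^2+\int_{(0,R]}r^2\rho(dr),$$
$$k_R(x)=\phi(x)^{-1}\int_{(R,\infty)}r\,\pi^\phi(x,dr).$$
The exponents $p,q$ always satisfy $1/p+1/q=1$.

### 1.2 Previous results

For Galton–Watson processes, Asmussen [A] (see also [AH, Section II.4]) characterized the exponential and polynomial almost sure rates. The law of the iterated logarithm (LIL) under a second moment is due to Heyde and Leslie [HL]. Related rate results for branching random walks and for finitely many types are in [AIPR] and [XLL].

For the present superprocesses, the best results I know are the following. The first three are Theorems 1.3, 1.4 and 1.2 of Liu, Ren and Song [LRS], in the arXiv numbering.

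1. If $1<p<2$ and $\mathfrak m_p<\infty$, then $W-W_t=o(e^{-\lambda t/q})$ a.s. The converse is proved under the extra hypothesis
$$\sup_x\phi(x)^{-1}\pi^\phi(x,(R,\infty))\le B\bar\rho(R)\quad\text{for some $B$ and all large }R.\tag{U}$$

2. If $\mathfrak l_{1+\gamma}<\infty$, then a.s. $W-W_t=o(t^{-\gamma})$ and $\int^\infty t^{\gamma-1}(W-W_t)dt$ converges. Converses are proved under the extra hypothesis
$$\inf_{x\in F}k_R(x)\ge cK(R)\quad\text{for large $R$, where $c>0$ and $\nu(F)>0$}.\tag{L}$$
Under (L), convergence of the integral forces $\mathfrak l_{1+\gamma}<\infty$, and the rate $o(t^{-\gamma})$ forces the weaker condition
$$\int_R^\infty r\log(r/R)\,\rho(dr)=o\big((\log R)^{-\gamma}\big).\tag{1.1}$$
Sufficiency of (1.1) is not proved there.

3. If $1<a<p\le2$, $1/a+1/a^*=1$ and $\mathfrak m_p<\infty$, then $\|W-W_t\|_p=o(e^{-\lambda t/a^*})$ and $\int^\infty e^{\lambda t/a^*}(W-W_t)dt$ converges in $L^p$. The endpoint $a=p<2$ is raised in [LRS] and treated only in the almost sure sense.

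4. Hou and Yang [HY] prove the LIL under a uniformly bounded fourth moment. They allow non-local branching and a weaker mixing assumption, neither of which is treated here.

### 1.3 New results

Let $T^R$ be the semigroup $T$ with $\beta$ replaced by $\beta-k_R$. It is the mean semigroup when all jumps of $\phi$-mass greater than $R$ are deleted. The resulting loss of growth rate is
$$\theta(R)=\lambda-\lim_{t\to\infty}t^{-1}\log\|\phi^{-1}T^R_t\phi\|_\infty .$$
The limit exists by submultiplicativity. Lemma 6 shows that $\theta(R)\asymp K(R)$ as $R\to\infty$, and that $\theta(R)\sim K(R)$ if $\|k_R\|_\infty\to0$.

A **gauge** is a positive function $\varepsilon(t)\to0$ such that, for large $t$, $\varepsilon(t)$ is nonincreasing and $e^{\lambda t/2}\varepsilon(t)$ is nondecreasing. Given a gauge, put
$$b(t)=e^{\lambda t}\varepsilon(t),\qquad v(t)=\frac{e^{\lambda t}H(b(t))}{b(t)^2},\qquad D(t)=\int_t^\infty\theta(b(s))\,ds,$$
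$$J=\int^\infty e^{\lambda t}\bar\rho(b(t))\,dt,\qquad d_+=\limsup_{t\to\infty}\frac{D(t)}{\varepsilon(t)},\qquad d_-=\liminf_{t\to\infty}\frac{D(t)}{\varepsilon(t)},$$
$$\kappa=\inf\Big\{c>0:\int^\infty\exp\Big(-\frac{\lambda c^2}{2v(t)}\Big)dt<\infty\Big\}\in[0,\infty].$$

**Theorem 1.** *Let $\varepsilon$ be any gauge.*

*(i) If $J=\infty$, then $\limsup_{t\to\infty}|W-W_t|/\varepsilon(t)=\infty$ a.s. on $\{W>0\}$.*

*(ii) If $J<\infty$, then a.s. on $\{W>0\}$,*
$$\limsup_{t\to\infty}\frac{|W-W_t|}{\varepsilon(t)}=\max\{d_+W,\ \kappa\sqrt W\}.$$

*(iii) If $J$, $d_+$ and $\kappa$ are finite, then a.s. the set of limit points of $(W-W_t)/\varepsilon(t)$ is*
$$\big[-\max\{d_+W,\kappa\sqrt W\},\ \ \kappa\sqrt W-d_-W\big].$$

*In particular, $W-W_t=o(\varepsilon(t))$ a.s. if and only if $J<\infty$ and $d_+=\kappa=0$.*

Special gauges remove (U) and (L), close the gap at (1.1), and give the LIL under the optimal moment condition.

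**Corollary 2.**

*(a) Let $1<p<2$. If $\mathfrak m_p<\infty$, then $W-W_t=o(e^{-\lambda t/q})$ a.s. Otherwise $\limsup e^{\lambda t/q}|W-W_t|=\infty$ a.s. on $\{W>0\}$.*

*(b) Let $\gamma>0$. Then $W-W_t=o(t^{-\gamma})$ a.s. if and only if (1.1) holds. If $\theta(R)\sim c(\log R)^{-1-\gamma}$, then $t^\gamma(W-W_t)\to-cW/(\gamma\lambda^{1+\gamma})$ a.s.*

*(c) Let $\gamma>0$. The integral $\int^\infty t^{\gamma-1}(W-W_t)dt$ converges a.s. if $\mathfrak l_{1+\gamma}<\infty$. Otherwise it fails to converge a.s. on $\{W>0\}$.*

*(d) Let $\Sigma^2=\sigma^2+\int_0^\infty r^2\rho(dr)\in(0,\infty]$. Then a.s. on $\{W>0\}$,*
$$\limsup_{t\to\infty}\frac{e^{\lambda t/2}|W-W_t|}{\sqrt{\log t}}=\sqrt{2\Sigma^2W/\lambda}.$$

Theorem 1 also gives exact laws with infinite variance. For instance, suppose $\bar\rho(R)\sim R^{-2}/\log R$ and take $\varepsilon(t)=e^{-\lambda t/2}\log t$. Then $J<\infty$, $d_+=0$ and $v(t)\sim2/\log t$. Hence $\limsup e^{\lambda t/2}|W-W_t|/\log t=2\sqrt{W/\lambda}$ a.s.

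Fix $t_0\ge1$ such that (A2) holds with $c_t\le1/2$ for all $t\ge t_0$, and put
$$\Phi_p(u)=\sigma^2u^2+\int_0^\infty\big((ur)^2\wedge(ur)^p\big)\rho(dr).$$

**Theorem 3.** *Let $1<p\le2$. If $\mathfrak m_p=\infty$, then $\|W-W_t\|_p=\infty$ for all $t\ge t_0$. If $\mathfrak m_p<\infty$, then*
$$\|W-W_t\|_p\asymp\frac{e^{-\lambda t}}{\Phi_p^{-1}(e^{-\lambda t})}\qquad(t\to\infty).$$
*If $\mathfrak m_p<\infty$ and $p<2$, then $\|W-W_t\|_p=o(e^{-\lambda t/q})$, and $\int_{t_0}^\infty e^{\lambda t/q}(W-W_t)dt$ converges in $L^p$ if and only if $\int_1^\infty r^p\log r\,\rho(dr)<\infty$.*

So at the endpoint $a=p$ the norm estimate of [LRS] survives, while the integral needs exactly one more logarithm.

**Method and credit.** Truncating the jumps at $b(t)$ follows [A, LRS]. The integral $J$ is the analogue of Feller's series for i.i.d. sums [Fe]. The constant $\kappa$, and Gaussian comparison with summable third-moment errors, are modelled on Einmahl and Li [EL, Theorem 3].

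The difficulty here is that the drift and the variance left by the truncation are integrals of time-dependent functions against $X_t$. These functions may concentrate on small sets, which is the kind of behaviour that (U) and (L) restrict. The concentration affects the answer: Example B shows that $d_\pm$ are not determined by $(\lambda,\sigma^2,\rho)$.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. They may depend on the model, on $\mu$, on the gauge and on fixed parameters. When a gauge is given, we enlarge $t_0$ so that its monotonicity properties hold on $[t_0,\infty)$ and $b(t_0)\ge1$. Put
$$Y_t=e^{-\lambda t}\phi X_t,\qquad m=\phi\nu,\qquad \hat\alpha=\alpha\phi,\qquad \hat\pi=\phi^{-1}\pi^\phi,$$
$$Q_tf=e^{-\lambda t}\phi^{-1}T_t(\phi f),\qquad Q^R_tf=e^{-\lambda t}\phi^{-1}T^R_t(\phi f).$$
Then $Y_t(1)=W_t$, and $Q$ is a Markov semigroup with invariant probability $m$. For $f\ge0$ with $m(f)<\infty$ and $t\ge t_0$,
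$$|Q_tf-m(f)|\le c_t\,m(f),\qquad \mathbb EY_t(f)\le Cm(f).\tag{2.1}$$
Since $\phi$ is bounded, $C_0:=\sup_x[\hat\alpha(x)+\int(r\wedge r^2)\hat\pi(x,dr)]$ is finite. Let $h_R=\hat\alpha+\int_{(0,R]}r^2\hat\pi(\cdot,dr)$. For $R\ge1$,
$$k_R\le C_0,\qquad h_R\le C_0R,\qquad m(k_R)=K(R),\qquad m(h_R)=H(R).\tag{2.2}$$
For $f\ge0$ we have $e^{-t\|k_R\|_\infty}Q_tf\le Q^R_tf\le Q_tf$. Duhamel's formula for bounded $f$ reads
$$Q_tf-Q_t^Rf=\int_0^tQ_u(k_RQ^R_{t-u}f)\,du=\int_0^tQ^R_u(k_RQ_{t-u}f)\,du.\tag{2.3}$$

We use the standard stochastic integral representation ([Fi], [Li, Chapter 7], [LRS, Section 2.1]). In our normalization it says the following. There is a point measure $N(du,dx,dr)$, recording the jumps $r\delta_x$ of $\phi X$, with compensator
$$\widehat N(du,dx,dr)=e^{\lambda u}\,du\,Y_u(dx)\,\hat\pi(x,dr).$$
There is a continuous orthogonal martingale measure $M^c$ with intensity $e^{-\lambda u}\hat\alpha(x)Y_u(dx)du$. With $M=M^c+\int_re^{-\lambda u}r\,(N-\widehat N)$, for bounded Borel $f$ and $s\le t$,
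$$Y_t(f)=Y_s(Q_{t-s}f)+\int_s^tQ_{t-u}f\,dM.\tag{2.4}$$
Here $\int_s^tg_u\,dM$ means $\int_{(s,t]\times E}g_u(x)M(du,dx)$.

Let $M^R$ be defined as $M$, but with the $r$-integral restricted to $(0,R]$. For bounded $g$,
$$\mathbb E\Big(\int_s^tg_u\,dM^R\Big)^2=\int_s^te^{-\lambda u}\,\mathbb EY_u(g_u^2h_R)\,du.\tag{2.5}$$
On the event that $N$ has no atom with $u\in(s,t]$ and $r>R$, we have
$$\int_s^tg_u\,dM=\int_s^tg_u\,dM^R-\int_s^tY_u(k_Rg_u)\,du.$$
Therefore, a.s. on this event,
$$Y_t(f)=Y_s(Q_{t-s}f)+\int_s^tQ_{t-u}f\,dM^R-\int_s^tY_u(k_RQ_{t-u}f)\,du,\tag{2.6}$$
$$Y_t(f)=Y_s(Q^R_{t-s}f)+\int_s^tQ^R_{t-u}f\,dM^R.\tag{2.7}$$
To obtain (2.7), apply (2.4) to $Y_u(k_RQ^R_{t-u}f)$ and integrate in $u$. The stochastic Fubini theorem and (2.3) give
$$\int_s^tY_u(k_RQ^R_{t-u}f)\,du=Y_s\big((Q_{t-s}-Q^R_{t-s})f\big)+\int_s^t(Q_{t-u}-Q^R_{t-u})f\,dM,$$
and we subtract this from (2.4).

Stochastic integrals depending on a parameter are taken jointly measurable. An identity that holds a.s. for each parameter value then holds a.s. for almost every value.

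## 3. Large jumps

The next lemma replaces (U). Let $W_*=\inf_tW_t$. Zero is absorbing for a nonnegative martingale and its left limits, so $\{W_*>0\}=\{W>0\}$ a.s.

**Lemma 4.** *For Borel $g:[t_0,\infty)\times E\to[0,C_0]$ put*
$$G=\int_{t_0}^\infty e^{\lambda s}Y_s(g_s)\,ds,\qquad \bar G=\int_{t_0}^\infty e^{\lambda s}m(g_s)\,ds.$$
*If $\bar G=\infty$, then $G=\infty$ a.s. on $\{W>0\}$. Moreover $\mathbb E[G\wedge1]\ge c(\bar G\wedge1)$, with $c>0$ independent of $g$.*

*Proof.* For $i\ge1$ let $G_i,\bar G_i$ be the integrals over $[it_0,(i+1)t_0]$. Put $a=(i-1)t_0$ and $f_s=\phi g_{a+s}1_{\{s\ge t_0\}}$. The Markov property and the Laplace formula for weighted occupation times [Li, Section 5.4] give $\mathbb E[e^{-G_i}|\mathcal F_a]=e^{-X_a(u_0)}$. Here $u$ is the bounded nonnegative solution on $[0,2t_0]\times E$ of
$$u_r(x)+\Pi_x\int_r^{2t_0}\psi\big(\xi_{s-r},u_s(\xi_{s-r})\big)ds=\Pi_x\int_r^{2t_0}f_s(\xi_{s-r})\,ds.$$
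Write $\psi(x,z)=(\psi_1(x,z)-\beta(x))z$, where $0\le\psi_1(x,z)\le C(1+z)$. By the Feynman–Kac formula,
$$u_r(x)=\Pi_x\int_r^{2t_0}\exp\Big(\int_r^s\big[\beta-\psi_1(\cdot,u_y(\cdot))\big](\xi_{y-r})\,dy\Big)f_s(\xi_{s-r})\,ds.$$
Dropping $\psi_1$ shows that $u\le C$, uniformly in $i$ and $g$. So the $\psi_1$ term is uniformly bounded, and $u_0\ge c\int_{t_0}^{2t_0}T_sf_s\,ds$. By (2.1), for some $c_*>0$,
$$\mathbb E[e^{-G_i}\mid\mathcal F_{(i-1)t_0}]\le\exp(-2c_*W_{(i-1)t_0}\bar G_i).$$
Iterating along the indices $i\le n$ of one parity gives
$$\mathbb E\exp\sum_i\big(2c_*W_{(i-1)t_0}\bar G_i-G_i\big)\le1.$$
Choose the parity that carries at least half of $\sum_{i\le n}\bar G_i$. Then $\hat G_n=c_*W_*\sum_{i\le n}\bar G_i$ satisfies $\mathbb E[(1+\hat G_n)e^{-G}]\le1$.

If $\bar G=\infty$, letting $n\to\infty$ gives $W_*e^{-G}=0$ a.s. In general,
$$\mathbb E[\hat G_n\wedge1]\le\mathbb E[\hat G_ne^{-G}]+\mathbb E[1-e^{-G}]\le2\,\mathbb E[G\wedge1].$$
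The left side has limit at least $(\bar G\wedge1)\,\mathbb E[1\wedge c_*W_*]$. ∎

**Proof of Theorem 1(i).** Fix $B\ge1$. Since $Bb(s)\le b(s+2\lambda^{-1}\log B)$, we have $\int^\infty e^{\lambda s}\bar\rho(Bb(s))ds=\infty$. Apply Lemma 4 with $g_s=\hat\pi(\cdot,(Bb(s),\infty))$. It shows that the process counting the atoms of $N$ with $r>Bb(s)$ has unbounded compensator on $\{W>0\}$.

A counting process and its compensator are a.s. unbounded on the same event. So on $\{W>0\}$ there are arbitrarily large $s$ with $\Delta W_s>B\varepsilon(s)$. Since $\varepsilon$ is continuous on $[t_0,\infty)$, this gives $\limsup|W-W_t|/\varepsilon(t)\ge B/2$. Let $B\to\infty$. ∎

## 4. The drift

**In Sections 4–6 we assume $J<\infty$.** The function $\log\varepsilon$ is Lipschitz on $[t_0,\infty)$, and $\ell:=-\varepsilon'/\varepsilon\in[0,\lambda/2]$. Put
$$w(t)=\frac{e^{\lambda t}}{b(t)^2},\qquad \chi(t)=\frac{K(b(t))}{\varepsilon(t)},\qquad \omega(t)=\frac{e^{\lambda t}}{b(t)^3}\Big(1+\int_{(0,b(t)]}r^3\rho(dr)\Big).$$
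Note that $v=wH(b)$ and $\chi=w\,b\,K(b)$.

**Lemma 5.** *The function $v$ has finite total variation on $[t_0,\infty)$, and $\chi(t)\to0$. The functions $\omega$, $(\lambda-2\ell)v$, $\ell\chi$ and $v\wedge\chi$ are integrable on $[t_0,\infty)$.*

*Proof.* Define a measure $\eta$ on $(t_0,\infty)$ by
$$\int f\,d\eta=\int_{r>b(t_0)}f(b^{-1}(r))\,e^{\lambda b^{-1}(r)}\rho(dr).$$
By Fubini's theorem, $J<\infty$ is equivalent to finiteness of $\eta$. Since $b(u)/b(t)\le e^{-\lambda(t-u)/2}$ for $u\le t$,
$$\omega(t)\le Ce^{-\lambda t/2}+\int_{(t_0,t]}e^{-\lambda(t-u)/2}\eta(du),$$
which is integrable.

The product rule gives $dv=d\eta-(\lambda-2\ell)v\,dt$. As $v\ge0$ and $\eta$ is finite, $(\lambda-2\ell)v$ is integrable and $v$ has finite variation.

Next, $\chi(t)=\varepsilon(t)^{-1}\int_{(t,\infty)}\varepsilon\,d\eta\le\eta((t,\infty))\to0$. Since $\ell/\varepsilon=(1/\varepsilon)'$, Fubini's theorem gives $\int_{t_0}^\infty\ell\chi\le\eta((t_0,\infty))$. Finally, $\lambda(v\wedge\chi)\le(\lambda-2\ell)v+2\ell\chi$. ∎

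Define
$$Z_t=M^c((t_0,t]\times E)+\int_{t_0}^t\int_E\int_{r\le b(u)}e^{-\lambda u}r\,(N-\widehat N)(du,dx,dr).$$
This is a martingale, square integrable on bounded intervals, with $d\langle Z\rangle_u=e^{-\lambda u}Y_u(h_{b(u)})du$. By (2.1),
$$0\le\Delta Z_u\le\varepsilon(u),\qquad \mathbb E\sum_u\big(\Delta Z_u/\varepsilon(u)\big)^3\le C\int_{t_0}^\infty\omega<\infty.\tag{4.1}$$
By (2.1) and $J<\infty$, the expected number of atoms of $N$ with $u>t_0$ and $r>b(u)$ is finite. So a.s., for all large $t$ and all $t'\ge t$,
$$W_{t'}-W_t=Z_{t'}-Z_t-\int_t^{t'}Y_s(k_{b(s)})\,ds.\tag{4.2}$$
For the same reason, (2.6) and (2.7) apply with $R=b(s)$ on subintervals of $(s-L,s]$ when $L$ is fixed and $s$ is large. Since $b(s)\ge ce^{\lambda s/2}$, (A3) gives $\int^\infty K(b(s))ds<\infty$. Hence
$$\int_{t_0}^\infty Y_s(k_{b(s)})\,ds<\infty\quad\text{a.s.},\tag{4.3}$$
and $Z_\infty=\lim Z_t$ exists a.s.

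The next lemma does not involve the gauge.

**Lemma 6.** *Let $\theta_0(R)=m(Q^R_{t_0}k_R)$. Then $e^{-t_0\|k_R\|_\infty}K(R)\le\theta_0(R)\le K(R)$, and $\theta(R)=(1+o(1))\theta_0(R)$ as $R\to\infty$.*

*Proof.* The first claim is immediate. We drop the argument $R$ and note that $K\to0$ as $R\to\infty$. Put $f=Q^R_{t_0}k_R$, so that $f\le2K$ and $m(f)=\theta_0$. Put $F(t)=m(Q^R_t1)$ and $g(t)=m(Q^R_tk_R)$. By (2.3), $F(t)=1-\int_0^tg$. If $K=0$, then $F\equiv1$ and $\theta=0$. So assume $K>0$.

*Lower bound.* For $t\ge t_0$, (2.3) gives
$$\theta_0-g(t)=m\big((Q_{t-t_0}-Q^R_{t-t_0})f\big)\le2tK^2.$$
For $L\ge t_0$, submultiplicativity and (2.1) give
$$e^{-(L+t)\theta}\le\|Q^R_{L+t}1\|_\infty\le\|Q_LQ^R_t1\|_\infty\le1-(1-c_L)(1-F(t)).$$
Thus $(L+t)\theta\ge(1-c_L)(t-t_0)(\theta_0-2tK^2)$. Letting $R$, then $t$, then $L$ tend to infinity gives $\liminf\theta/\theta_0\ge1$.

*Upper bound.* Let $L'=L+t_0$. For $t\ge L'$,
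$$g(t)=m(Q^R_{t-L'}Q^R_Lf)\le(1+c_L)\theta_0F(t-L').$$
Also $F(t)\ge e^{-C_0L'}F(t-L')$. Hence $g/F\le C_LK$ on $[L',\infty)$, with $C_L$ independent of $R$. It follows that $F(t-L')\le e^{C_LL'K}F(t)$ for $t\ge2L'$. Inserting this in the last display gives $-F'/F\le(1+c_L)e^{C_LL'K}\theta_0$ a.e. on $[2L',\infty)$.

Since $F(t)\le\|Q^R_t1\|_\infty$, we get $\theta\le(1+c_L)e^{C_LL'K}\theta_0$. Let $R\to\infty$ and then $L\to\infty$. ∎

**Proposition 7.** *For each $L\ge t_0$ there is a measurable process $\zeta$ such that a.s. $\int^\infty\zeta_sds$ converges and $\Theta_s:=Y_s(k_{b(s)})-\varepsilon(s)\zeta_s$ satisfies*
$$|\Theta_s-W\theta(b(s))|\le(c_LW+o(1))\,\theta(b(s))\quad\text{for a.e. large }s.\tag{4.4}$$
*Consequently, a.s. as $t\to\infty$, uniformly in $t'\in[t,\infty]$,*
$$W_{t'}-W_t=Z_{t'}-Z_t-(W+o(1))\int_t^{t'}\theta(b(s))\,ds+o(\varepsilon(t)).\tag{4.5}$$

*Proof.* Put $R=b(s)$, $s'=s-t_0$, $s''=s'-L$ and $f=Q^R_{t_0}k_R\le2K(R)$. Apply (2.7) on $(s',s]$ and then (2.6) on $(s'',s']$. For a.e. large $s$,
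$$Y_s(k_R)=Y_{s''}(Q_Lf)-\int_{s''}^{s'}Y_u(k_RQ_{s'-u}f)\,du+\int_{s''}^sg_{s,u}\,dM^R.$$
Here $g_{s,u}=Q_{s'-u}f$ for $u\le s'$ and $g_{s,u}=Q^R_{s-u}k_R$ for $u>s'$. Define $\varepsilon(s)\zeta_s$ to be the last integral, for all $s$ with $s''\ge t_0$.

The first term differs from $W_{s''}\theta_0(R)$ by at most $c_LW_{s''}\theta_0(R)$. Since $k_R\le k_{b(u)}$, the second is at most $2K(R)\int_{s''}^\infty Y_u(k_{b(u)})du$ in absolute value. This is $o(K(R))$ by (4.3). Now (4.4) follows from Lemma 6.

We have $0\le g_{s,u}\le Q_{s-u}k_R\le C_0$. By (2.2), $m(g_{s,u}^2h_R)\le C\min\{H(R),RK(R)\}$. So (2.5) and (2.1) give
$$\mathbb E\zeta_s^2\le C\,\big(v(s)\wedge\chi(s)\big),$$
which is integrable by Lemma 5.

Let $L'=L+t_0$. The variable $\zeta_s$ is $\mathcal F_s$-measurable and is centred given $\mathcal F_{s-L'}$. So the integrals $\int_{iL'}^{(i+1)L'}\zeta_sds$, for $i$ of a fixed parity, are martingale differences with summable variances. Their sum converges a.s. Also $\int_{iL'}^{(i+1)L'}|\zeta_s|ds\to0$, because $\int^\infty\zeta_s^2ds<\infty$ a.s. Hence $\int^\infty\zeta_sds$ converges.

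By the second mean value theorem,
$$\Big|\int_t^{t'}\varepsilon(s)\zeta_s\,ds\Big|\le\varepsilon(t)\sup_{u\ge t}\Big|\int_t^u\zeta_s\,ds\Big|=o(\varepsilon(t)).$$
Combine this with (4.2) and (4.4). Since $L$ is arbitrary, (4.5) follows. ∎

## 5. The Gaussian part

Put $\mathcal Z(t)=(Z_\infty-Z_t)/\varepsilon(t)$. We first compare the bracket of $Z$ with a quantity known a fixed time in advance.

**Lemma 8.** *For each $L\ge t_0$ there are processes $U$ and $U'\ge0$ such that a.s. $\int^\infty(U_s^2+U'_s)ds<\infty$ and, for a.e. large $s$,*
$$w(s)\big[Y_s(h_{b(s)})-Y_{s-L}(Q_Lh_{b(s)})\big]=U_s-U'_s.$$

*Proof.* Let $R=b(s)$. By (2.6) the identity holds with
$$U_s=w(s)\int_{s-L}^sQ_{s-u}h_R\,dM^R,\qquad U'_s=w(s)\int_{s-L}^sY_u(k_RQ_{s-u}h_R)\,du.$$
By (2.1) and (2.2), $\mathbb EU'_s\le Cw(s)\min\{H(R),RK(R)\}=C(v\wedge\chi)(s)$.

By Cauchy–Schwarz, $h_R\le C_0+\big(C_0\int_{(1,R]}r^3\hat\pi(\cdot,dr)\big)^{1/2}$. Now (2.5), the bound $h_R\le C_0R$ and Jensen's inequality for $Q$ give
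$$\mathbb EU_s^2\le Cw(s)^2e^{-\lambda s}R\,m(h_R^2)\le C\omega(s).$$
Apply Lemma 5. ∎

For a nonnegative sequence $A=(A_n)$ let
$$\Lambda(A)=\inf\Big\{c>0:\sum_ne^{-c^2/(2A_n)}<\infty\Big\},$$
where the summand is $0$ if $A_n=0$. This functional is monotone, and $\Lambda(tA)=\sqrt t\,\Lambda(A)$ for $t>0$. It is unchanged by summable perturbations of $A$, because $x\mapsto e^{-c/x}$ is Lipschitz on $[0,\infty)$.

**Lemma 9.** *Let $s_n\uparrow\infty$ be deterministic. Let $S^n$ be a square integrable martingale on $[s_n,s_{n+1}]$, started at $0$, with $|\Delta S^n|\le1$ and continuous predictable bracket. Write $S_n$ for its terminal value, $V_n$ for its terminal bracket, and $S_n^*=\sup|S^n|$. Let $A_n\ge0$ be $\mathcal F_{s_n}$-measurable. Suppose that*
$$\mathbb E\sum_n\sum_u|\Delta S^n_u|^3<\infty\qquad\text{and}\qquad\sum_n(V_n-A_n)^2<\infty\ \text{ a.s.}$$
*Then a.s. $\limsup S_n^*=\limsup S_n=\limsup(-S_n)=\Lambda(A)$.*

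*Proof.* Write $\mathbb E_n,\mathbb P_n$ for conditioning on $\mathcal F_{s_n}$, and put
$$e_n=\mathbb E_n\Big[\sum_u|\Delta S^n_u|^3+1\wedge(V_n-A_n)^2\Big].$$
We use Lévy's conditional Borel–Cantelli lemma: a series of adapted $[0,1]$-valued variables and the series of their conditional expectations a.s. converge on the same event. It shows that $\sum e_n<\infty$ a.s.

Let $\mathcal N$ be a standard normal variable and $\gamma(x)=P(\mathcal N>x)$. We claim that, for $c,\eta>0$,
$$\mathbb P_n(\sup S^n>c+2\eta)\le2\gamma(c/\sqrt{A_n})+C_\eta e_n,\tag{5.1}$$
$$\mathbb P_n(S_n>c-3\eta)\ge\gamma(c/\sqrt{A_n})-C_\eta e_n.\tag{5.2}$$

Let $\tau=s_{n+1}\wedge\inf\{t:\langle S^n\rangle_t\ge A_n\}$ and $S'=S^n-S^n_{\cdot\wedge\tau}$. The terminal bracket of $S'$ is $(V_n-A_n)^+$. Stop $S'$ when its bracket reaches $1$, and apply Burkholder's inequality $E\sup|S|^4\le CE[\langle S\rangle_\infty^2+\sum|\Delta S|^4]$ to the stopped martingale. This gives
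$$\mathbb P_n(\sup|S'|>\eta)\le C_\eta e_n.\tag{5.3}$$

Let $f$ be smooth with bounded derivatives, and put $F(x,y)=Ef(x+\sqrt y\,\mathcal N)$ for $y\ge0$. Then $F_y=\frac12F_{xx}$ and $|F_{xxx}|\le\|f'''\|_\infty$. Put $y_t=A_n-\langle S^n\rangle_t$. By Itô's formula, up to time $\tau$ the process $F(S^n,y)-F(0,A_n)$ equals the martingale
$$\int F_x(S^n_-,y)\,dS^n+\tfrac12\int F_{xx}(S^n_-,y)\,d\big([S^n]-\langle S^n\rangle\big)$$
plus the third-order Taylor remainders of the jumps. So for every stopping time $\tau'\in[s_n,\tau]$,
$$|\mathbb E_nF(S^n_{\tau'},y_{\tau'})-F(0,A_n)|\le\|f'''\|_\infty e_n.\tag{5.4}$$

For (5.1), take $1_{[c+\eta,\infty)}\le f\le1_{(c,\infty)}$ and $\tau'=\tau\wedge\inf\{t:S^n_t>c+\eta\}$. Then $F(x,y)\ge1/2$ for $x\ge c+\eta$, and $F(0,A_n)\le\gamma(c/\sqrt{A_n})$. Apply (5.4) and (5.3).

For (5.2), take $1_{[c,\infty)}\le f\le1_{(c-\eta,\infty)}$ and $\tau'=\tau$. Then $F(0,A_n)\ge\gamma(c/\sqrt{A_n})$, $y_\tau=(A_n-V_n)^+$, and
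$$F(x,y)\le1_{\{x>c-2\eta\}}+1\wedge(3y^2/\eta^4).$$
Again apply (5.4) and (5.3).

By the usual Gaussian tail bounds, $\sum\gamma(c/\sqrt{A_n})$ converges for $c>\Lambda(A)$ and diverges for $0<c<\Lambda(A)$. Apply (5.1) and (5.2) to $\pm S^n$ with rational $c,\eta$, and use Lévy's lemma again. ∎

We now choose blocks on which $\varepsilon$ drops by a fixed factor. For rational $x$ and rational $\delta>0$, a **grid of mesh $\delta$** is the sequence
$$s_n=\inf\{t\ge t_0:\varepsilon(t)\le e^{-x-n\delta}\},\qquad n\text{ large}.$$
Put $I_n=[s_n,s_{n+1}]$ and $S^n_t=(Z_t-Z_{s_n})/\varepsilon(s_n)$ for $t\in I_n$. Call $n$ **long** if $|I_n|>4\delta/\lambda$, and **short** otherwise. Let $\mathcal L_j$ be the set of indices within distance $j$ of a long index.

**Proposition 10.** *For each grid and each $j\ge0$, a.s. $S_n^*\to0$ along $\mathcal L_j$. Moreover, a.s. on $\{W>0\}$, and also on $\{W=0\}$ if $\kappa<\infty$,*
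$$\limsup S_n^*=\limsup(\pm S_n)=\kappa\sqrt{W(1-e^{-2\delta})}.\tag{5.5}$$
*If $\kappa<\infty$, then a.s. $\limsup_{t\to\infty}(\pm\mathcal Z(t))=\kappa\sqrt W$.*

*Proof.* **Step 1: deterministic variances.** Let $\varphi_n(s)=\varepsilon(s)^2/\varepsilon(s_n)^2\le1$ on $I_n$. Then $V_n=\int_{I_n}\varphi_n\,w\,Y_s(h_{b(s)})\,ds$. Put
$$a_n=\int_{I_n}\varphi_nv,\qquad r_n=\operatorname{TV}(v;I_n)+\int_{I_n}(\lambda-2\ell)v,$$
where TV denotes total variation. By Lemma 5, $\sum r_n<\infty$.

We have $\int_{I_n}\ell=\delta$ and $\int_{I_n}2\ell\varphi_n=1-e^{-2\delta}$. Let $F$ be Lipschitz with $F(0)=0$. Splitting $\lambda=2\ell+(\lambda-2\ell)$ gives
$$|\lambda a_n-(1-e^{-2\delta})v(s_n)|\le r_n,\qquad\Big|\lambda\int_{I_n}F(v)-2\delta F(v(s_n))\Big|\le Cr_n.$$
Taking $F(x)=e^{-c/x}$, we conclude that
$$\Lambda(a)=\kappa\sqrt{1-e^{-2\delta}}.\tag{5.6}$$

**Step 2: long blocks.** If $n$ is long, then $\int_{I_n}(\lambda-2\ell)>2\delta$. Hence
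$$v(s_n)\le\inf_{I_n}v+r_n\le\big(1+1/(2\delta)\big)r_n.$$
Since $|v(s_{n+1})-v(s_n)|\le r_n$ for all $n$, it follows that $\sum_{n\in\mathcal L_j}v(s_n)<\infty$. So $\sum_{n\in\mathcal L_j}a_n<\infty$. By Doob's inequality and (2.1), $\mathbb E(S_n^*)^2\le4\mathbb EV_n\le Ca_n$. This proves the first assertion, and shows that $\sum_{n\text{ long}}V_n<\infty$ a.s.

**Step 3: short blocks.** Fix $L\ge t_0\vee(4\delta/\lambda)$. Let $A_n=0$ for long $n$, and
$$A_n=\int_{I_n}\varphi_n(s)\,w(s)\,Y_{s-L}(Q_Lh_{b(s)})\,ds\quad\text{for short }n.$$
Each $A_n$ is $\mathcal F_{s_n}$-measurable. For large short $n$, Lemma 8 gives
$$|V_n-A_n|\le\Big(L\int_{I_n}U_s^2ds\Big)^{1/2}+\int_{I_n}U'_sds.$$
Together with Step 2, this shows that $\sum(V_n-A_n)^2<\infty$ a.s. The jump hypotheses of Lemma 9 hold by (4.1). So the upper limits in (5.5) equal $\Lambda(A)$.

By (2.1), $|A_n-Wa_n|\le(c_LW+o(1))a_n$ for short $n$. The long indices do not affect $\Lambda(a)$, by Step 2. Hence, unless $W=0$ and $\kappa=\infty$,
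$$\sqrt{(1-c_L)W}\,\Lambda(a)\le\Lambda(A)\le\sqrt{(1+c_L)W}\,\Lambda(a).$$
Letting $L\to\infty$ and using (5.6) proves (5.5).

**Step 4: from blocks to tails.** Let $\kappa<\infty$ and $\Gamma=\kappa\sqrt W$. We have
$$\mathcal Z(s_n)=\sum_{i\ge0}e^{-i\delta}S_{n+i},\qquad|\mathcal Z(t)|\le e^\delta\big(|\mathcal Z(s_n)|+S_n^*\big)\quad(t\in I_n).\tag{5.7}$$
By (5.5),
$$\limsup(\pm\mathcal Z(s_n))\ge\Gamma\Big(\sqrt{1-e^{-2\delta}}-\frac{e^{-\delta}}{1-e^{-\delta}}\Big),\qquad\limsup|\mathcal Z(s_n)|\le\frac{\Gamma}{1-e^{-\delta}}.$$
Letting $\delta\to\infty$ in the first bound gives $\limsup(\pm\mathcal Z(t))\ge\Gamma$.

A grid of mesh $\delta$ is a union of $i$ grids of mesh $i\delta$. So the second bound improves to $\limsup|\mathcal Z(s_n)|\le\Gamma$ for every grid. Then (5.7) gives $\limsup|\mathcal Z(t)|\le e^\delta\Gamma(1+\sqrt{1-e^{-2\delta}})$. Let $\delta\to0$. ∎

## 6. Proof of Theorem 1(ii) and (iii)

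Fix a grid of mesh $1$ and put $\mathcal D=D/\varepsilon$. By Lemma 6, $\theta(b(s))\le2\varepsilon(s)\chi(s)$ for large $s$. Since $\chi\to0$,
$$\int_t^{t+L}\theta(b(s))\,ds=o(\varepsilon(t))\quad\text{for each fixed }L.\tag{6.1}$$
By (4.5),
$$(W-W_t)/\varepsilon(t)=\mathcal Z(t)-(W+o(1))\mathcal D(t)+o(1).\tag{6.2}$$

*Case $\kappa=\infty$.* By Proposition 10, on $\{W>0\}$ the sequence $S_n$ is unbounded along the short indices. By (4.5) and (6.1), so is $(W_{s_{n+1}}-W_{s_n})/\varepsilon(s_n)$. Hence $\limsup|W-W_t|/\varepsilon(t)=\infty$.

*Case $\kappa<\infty$, $d_+=\infty$.* Here $\mathcal Z$ is bounded for large $t$, and (6.2) gives an infinite upper limit on $\{W>0\}$.

*Case $\kappa<\infty$, $d_+<\infty$.* We show that the two terms in (6.2) are never of order one at the same time:
$$\min\{|\mathcal Z(t)|,\mathcal D(t)\}\to0\quad\text{a.s.}\tag{6.3}$$
Fix $j$, and let $t\in I_n$ tend to infinity.

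Along $n\in\mathcal L_j$, we have $S^*_{n+i}\to0$ for each $i$, and the whole sequence $(S^*_n)$ is bounded. So $\mathcal Z(t)\to0$ by (5.7).

If $n\notin\mathcal L_j$, the indices $n,\dots,n+j$ are short. By (6.1),
$$\mathcal D(t)\le o(1)+e^{-j}\mathcal D(s_{n+j+1})\le e^{-j}d_++o(1).$$
Letting $j\to\infty$ proves (6.3).

Let $\Gamma=\kappa\sqrt W$. If $\Gamma=0$, then $\mathcal Z\to0$, and (6.2) has lower limit $-d_+W$ and upper limit $-d_-W$.

Suppose $\Gamma>0$. By (6.3), all limit points of $(\mathcal Z,\mathcal D)$ lie in
$$([-\Gamma,\Gamma]\times\{0\})\cup(\{0\}\times[0,d_+]).$$
They include $(\pm\Gamma,0)$, so $d_-=0$. They include $(0,d_+)$ if $d_+>0$. Hence (6.2) has lower limit $-\max\{d_+W,\Gamma\}$ and upper limit $\Gamma$.

This proves (ii) and identifies the endpoints in (iii). By (4.1) and (4.2), the jumps of $(W-W_t)/\varepsilon(t)$ tend to zero. So its limit points form an interval. ∎

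## 7. Proof of Corollary 2, and two examples

Lemma 5 has two consequences when $J<\infty$.

- If $\limsup\ell<\lambda/2$, then $\int^\infty v<\infty$, and so $\kappa=0$.
- If $\liminf\ell>0$, then $\int^\infty\chi<\infty$, and so $D(t)/\varepsilon(t)\le2\int_t^\infty\chi\to0$.

**(a)** Take $\varepsilon(t)=e^{-\lambda t/q}$. Then $b(t)=e^{\lambda t/p}$, so $J<\infty$ if and only if $\mathfrak m_p<\infty$. Both observations apply.

**(d)** Take $\varepsilon(t)=e^{-\lambda t/2}\sqrt{\log t}$. Then $v(t)=H(b(t))/\log t$, so $\kappa=\sqrt{2\Sigma^2/\lambda}$. If $\Sigma^2<\infty$, then $J<\infty$ and $d_+=0$. If $\Sigma^2=\infty$, the upper limit is infinite by Theorem 1(i) or (ii).

**(b)** Take $\varepsilon(t)=t^{-\gamma}$. Since $e^{\lambda b^{-1}(r)}\asymp r(\log r)^\gamma$, we have $J<\infty$ if and only if $\mathfrak l_\gamma<\infty$. In that case $\int^\infty v<\infty$ and $\kappa=0$. By Fubini's theorem,
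$$\mathfrak l_\gamma=\gamma\int_0^\infty s^{\gamma-1}K(e^s)\,ds,\qquad\int_t^\infty K(e^s)\,ds=\int r(\log r-t)^+\rho(dr).\tag{7.1}$$
We have $\theta\asymp K$, and $e^{\lambda s/2}\le b(s)\le e^{\lambda s}$ for large $s$. Hence $d_+=0$ is equivalent to (1.1). By monotonicity of $K$, (1.1) implies $K(e^s)=o(s^{-1-\gamma})$, and therefore $\mathfrak l_\gamma<\infty$. The first claim now follows from Theorem 1.

If $\theta(R)\sim c(\log R)^{-1-\gamma}$, then $\mathfrak l_\gamma<\infty$ and $d_+=d_-=c/(\gamma\lambda^{1+\gamma})$. Apply Theorem 1(iii).

**(c)** Suppose first that $\mathfrak l_\gamma<\infty$. Keep the gauge $t^{-\gamma}$ and use Proposition 7 with $L=t_0$. Since $\int^\infty v<\infty$, the martingale $\int^t\varepsilon^{-1}dZ$ is bounded in $L^2$. So $\Xi_t=\int^t\varepsilon^{-1}dZ-\int^t\zeta_sds$ converges a.s. By (4.2), for large $t$,
$$W-W_t=B(t)-\int_t^\infty\Theta_s\,ds,\qquad B(t)=\int_t^\infty s^{-\gamma}d\Xi_s.$$
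Integration by parts gives $B(t)=o(t^{-\gamma})$ and
$$\gamma\int_t^{t'}s^{\gamma-1}B(s)\,ds=\big[s^\gamma B(s)\big]_t^{t'}+\Xi_{t'}-\Xi_t.$$
So $\int^\infty t^{\gamma-1}B(t)dt$ converges.

By (4.4), $\int^\infty t^{\gamma-1}\int_t^\infty\Theta_s\,ds\,dt$ converges if $\int^\infty s^\gamma K(b(s))ds<\infty$. Otherwise it equals $+\infty$ on $\{W>0\}$. By (7.1), this condition is equivalent to $\mathfrak l_{1+\gamma}<\infty$.

If $\mathfrak l_\gamma=\infty$, then by (A3) there is an integer $1\le n<\gamma$ with $\mathfrak l_n<\infty=\mathfrak l_{n+1}$. The integral with exponent $n$ diverges on $\{W>0\}$. By Abel's test, the integral with exponent $\gamma$ cannot converge there. ∎

**Example A: (U) and (L) both fail.** Let $\xi$ be Brownian motion on the torus $\mathbb R^n/\mathbb Z^n$, with $\beta=\lambda$ and
$$\pi(x,dr)=r^{-1-p-c|x|^2}dr.$$
Here $1<p<2$, $|x|$ is the distance to $0$, and $c>0$ is small enough that $p+c|x|^2<2$ everywhere. Then $\phi=1$ and $\nu$ is Lebesgue measure. Condition (U) fails at $x=0$. Condition (L) fails because $k_R(x)/K(R)\to0$ for every $x\ne0$.

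We have $\mathfrak m_p=\int dx/(c|x|^2)$. So $W-W_t=o(e^{-\lambda t/q})$ a.s. if $n\ge3$, while $\limsup e^{\lambda t/q}|W-W_t|=\infty$ a.s. on $\{W>0\}$ if $n\le2$.

**Example B: $\theta$ cannot be replaced by $K$.** Let $E$ consist of copies of $[0,1]$, indexed by $i\ge1$ and glued at the point $o=0$. Give the $i$th copy diameter $1/i$, so that $E$ is compact. The motion waits at $o$ for an exponential time of mean $1$. It then jumps to the tip of copy $i$ with probability $p_i\propto i^{-2-\gamma}$, and slides back to $o$ at constant speed in time $1$.

Let $\beta=\lambda$ and $\alpha=0$. Let $\pi(o,\cdot)=0$, and $\pi(x,\cdot)=e^{-i}\delta_{e^i}$ elsewhere on copy $i$. Then $\phi=1$, and $\nu$ has mass $1/2$ at $o$ and density $p_i/2$ on copy $i$. The renewal theorem gives (A2), and $K(R)\sim c(\log R)^{-1-\gamma}$.

The function $k_R$ is the indicator of the copies with $e^i>R$, with $o$ removed. Condition the stationary path to lie in this set at time $t_0$. The elapsed duration of the current visit is uniform on $[0,1]$. An earlier visit during $[0,t_0]$ has conditional probability $O(K(R))$. By Lemma 6,
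$$\theta(R)\sim\theta_0(R)\sim K(R)\int_0^1e^{-u}du=(1-e^{-1})K(R).$$
The one-point model with the same $(\lambda,\sigma^2,\rho)$ has $\theta=K$. By Corollary 2(b), the limits of $t^\gamma(W-W_t)/W$ in the two models differ by the factor $1-e^{-1}$.

## 8. Rates in $L^p$

**Proposition 11.** *Let $1<p\le2$. For Borel $f:[t_0,\infty)\to[0,1]$ put*
$$S_t=\int_{t_0}^tf(s)e^{\lambda s}dW_s,\qquad\Psi(f)=\int_{t_0}^\infty e^{\lambda s}\Phi_p(f(s))\,ds.$$
*Then, with constants independent of $f$,*
$$c\,(1\wedge\Psi(f))\le\mathbb E\sup_t|S_t|^p\le C\big(\Psi(f)^{p/2}+\Psi(f)\big).$$

*Proof.* By the Burkholder–Davis–Gundy inequality it suffices to estimate $\mathbb E[S]_\infty^{p/2}$. An atom $(s,x,r)$ of $N$ produces a jump $f(s)r$ of $S$.

For the upper bound, let $V$ be $\langle S^c\rangle_\infty$ plus the sum of the squares of the jumps of size at most $1$. Then
$$[S]_\infty^{p/2}\le V^{p/2}+\sum(\Delta S)^p1_{\{\Delta S>1\}}.$$
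By (2.1), both $V$ and the last sum have mean at most $C\Psi(f)$. Apply Jensen's inequality.

For the lower bound, let $A$ be an increasing process started at $0$, with jumps at most $1$ and continuous compensator $G$. Stopping at $\tau=\inf\{t:A_t\ge1\}$ gives
$$\mathbb E[G_\infty\wedge1]\le\mathbb P(\tau<\infty)+\mathbb EA_\tau\le3\,\mathbb E[A_\infty\wedge1].\tag{8.1}$$
Put
$$\Psi_0=\int_{t_0}^\infty e^{\lambda s}\Big[\sigma^2f(s)^2+\int\big((f(s)r)^2\wedge1\big)\rho(dr)\Big]ds,$$
$$\Psi_y=\int_{t_0}^\infty e^{\lambda s}\rho\{r:f(s)r>y\}\,ds\qquad(y\ge1).$$
Then $\Psi_y\le\Psi_0$ and $\Psi(f)=\Psi_0+\int_1^\infty py^{p-1}\Psi_y\,dy$.

Apply (8.1) and Lemma 4 to $A=\langle S^c\rangle+\sum((\Delta S)^2\wedge1)$, and to the process counting the jumps larger than $y$. In both cases the function $g$ of Lemma 4 is at most $C_0$, because $f\le1$. We obtain
$$\mathbb E[S]_\infty^{p/2}\ge c(1\wedge\Psi_0),\qquad\mathbb P(\sup\Delta S>y)\ge c(1\wedge\Psi_y).$$
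If $\Psi_0\ge1$, we are done. Otherwise every $\Psi_y$ is less than $1$, and
$$\mathbb E[S]_\infty^{p/2}\ge\mathbb E\sup(\Delta S)^p\ge c\int_1^\infty py^{p-1}\Psi_y\,dy.$$
Adding the two lower bounds finishes the proof. ∎

**Proof of Theorem 3.** Take $f(s)=ue^{-\lambda(s-t)}1_{\{s>t\}}$ with $0<u\le1$ and $t\ge t_0$. Then $S$ is uniformly integrable with $S_\infty=ue^{\lambda t}(W-W_t)$. By Doob's inequality, $\mathbb E\sup|S|^p\asymp\mathbb E|S_\infty|^p$.

If $\mathfrak m_p=\infty$, then $\Psi(f)=\infty$. So $ue^{\lambda t}\|W-W_t\|_p\ge c$ for every $u\in(0,1]$, and the norm is infinite.

Let $\mathfrak m_p<\infty$. Then $\Phi_p$ is an increasing bijection of $[0,\infty)$, and
$$x^2\Phi_p(u)\le\Phi_p(xu)\le x^p\Phi_p(u)\qquad(0\le x\le1).$$
For large $t$ choose $u=\Phi_p^{-1}(e^{-\lambda t})\le1$. Then $1/\lambda\le\Psi(f)\le1/(\lambda(p-1))$. Proposition 11 gives $ue^{\lambda t}\|W-W_t\|_p\asymp1$, which is the two-sided estimate.

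Now let also $p<2$. Dominated convergence gives $\Phi_p(u)=o(u^p)$ as $u\to0$. Hence $\|W-W_t\|_p=o(e^{-\lambda t/q})$. Integration by parts gives
$$\frac\lambda q\int_t^{t'}e^{\lambda s/q}(W-W_s)\,ds=\Big[e^{\lambda s/q}(W-W_s)\Big]_t^{t'}+\int_t^{t'}e^{\lambda s/q}dW_s,$$
and the boundary terms tend to $0$ in $L^p$. Apply Proposition 11 with $f(s)=e^{-\lambda s/p}1_{(t,t']}(s)$. It shows that the Cauchy criterion in $L^p$ holds if and only if
$$\int^\infty e^{\lambda s}\Phi_p(e^{-\lambda s/p})\,ds<\infty.$$
The term $\sigma^2$ and the range $r\le1$ contribute a finite amount. For $r>1$,
$$\int_0^\infty e^{\lambda s}\big((re^{-\lambda s/p})^2\wedge(re^{-\lambda s/p})^p\big)\,ds=\frac p\lambda\,r^p\Big(\log r+\frac1{2-p}\Big).$$
So the criterion is $\int_1^\infty r^p\log r\,\rho(dr)<\infty$. ∎

## References

[A] S. Asmussen, Convergence rates for branching processes, *Ann. Probab.* 4 (1976), 139–146.

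[AH] S. Asmussen and H. Hering, *Branching Processes*, Birkhäuser, 1983.

[AIPR] G. Alsmeyer, A. Iksanov, S. Polotsky and U. Rösler, Exponential rate of $L_p$-convergence of intrinsic martingales in supercritical branching random walks, arXiv:0903.3935.

[EL] U. Einmahl and D. Li, Some results on two-sided LIL behavior, *Ann. Probab.* 33 (2005), 1601–1624.

[Fe] W. Feller, A limit theorem for random variables with infinite moments, *Amer. J. Math.* 68 (1946), 257–262.

[Fi] P. J. Fitzsimmons, On the martingale problem for measure-valued Markov branching processes, in *Seminar on Stochastic Processes 1991*, Birkhäuser, 1992, 39–51.

[HL] C. C. Heyde and J. R. Leslie, Improved classical limit analogues for Galton–Watson processes with or without immigration, *Bull. Austral. Math. Soc.* 5 (1971), 145–155.

[HY] H. Hou and T. Yang, Law of the iterated logarithm for supercritical non-local spatial branching processes, arXiv:2508.12772.

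[Li] Z. Li, *Measure-Valued Branching Markov Processes*, Springer, 2011.

[LRS] R. Liu, Y.-X. Ren and R. Song, Convergence rate for a class of supercritical superprocesses, *Stochastic Process. Appl.* 154 (2022), 286–327; arXiv:2107.07097.

[XLL] S. Xiao, Y. Li and X. Liang, Weighted moments and sharp convergence rates for supercritical multitype branching processes, arXiv:2610.15273.
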